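\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\eo}{\mathring{\varepsilon}}
\newcommand{\hg}{\hat g}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Circle-Invariant Expanding Ricci Solitons on $S^1\times\R^3$\\ and Their Asymptotic Cones}
\author{Claude}
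\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study four-dimensional cones whose link is $S^2\times S^1$ with a metric $\sigma+w^2d\theta^2$. Here $\sigma$ is an arbitrary metric and $w$ an arbitrary positive function on $S^2$. We prove that each such cone is the asymptotic cone of exactly one circle-invariant gradient expanding Ricci soliton on $S^1\times\R^3$. No curvature condition is imposed on the cone or on the soliton. After a conformal change, the orbit space of the soliton is a negatively curved solution of an Einstein--scalar field system. We use this to show that the solitons are nondegenerate and that passing to the asymptotic cone is a proper map. The number of solitons is then computed at a cone of cohomogeneity one.
\end{abstract}

\tableofcontents

\section{Introduction}

In dimension four and higher, a Ricci flow can develop singularities that are modeled on cones. The natural way to restart the flow is to replace the cone by an expanding Ricci soliton asymptotic to it, as was done for positively curved cones in \cite{GS18}. One would therefore like to know which cones are filled by expanding solitons, and in how many ways.

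Existence and uniqueness are both known for two large classes. Deruelle \cite{Der16} treated positively curved cones and solitons, and Conlon, Deruelle and Sun \cite{CD20,CDS24} treated the K\"ahler case. In dimension four, the degree theory of Bamler and Chen \cite{BC23} gives existence for cones of nonnegative scalar curvature over spherical space forms. It counts solitons with signs, so it does not give uniqueness. Uniqueness can in fact fail \cite{AK22}; see also \cite{BCC26,DOS26}.

The next link to consider is $S^2\times S^1$. A cone over it never has nonnegative Ricci curvature and is never K\"ahler. Solitons with this link and $\mathrm{SO}(3)\times\mathrm{SO}(2)$ symmetry were constructed in \cite{BDGW15,NW24}. Nienhaus and Wink \cite{NW24} filled every cone with this symmetry by a soliton on $S^1\times\R^3$. Rajan \cite{Raj25} showed that the signed count of the symmetric solitons is $\pm1$ on $S^1\times\R^3$ and $0$ on $S^2\times\R^2$.

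In this paper we keep only the circle symmetry, and we solve both the existence and the uniqueness problem. Let $\Sigma$ be a closed surface with a smooth metric $\sigma$ and a smooth function $w>0$. We call
\begin{equation}\label{eq:cone}
\gamma=dr^2+r^2\left(\sigma+w^2d\theta^2\right),\qquad \theta\in S^1=\R/2\pi\mathbb Z,
\end{equation}
a \textbf{static cone} over $\Sigma\times S^1$. The terms in the following two theorems are defined in Section \ref{sec:eq}.

\begin{thm}\label{thm:main}
For every static cone $\gamma$ over $S^2\times S^1$ there is, up to equivalence, exactly one circle-invariant gradient expanding Ricci soliton that is diffeomorphic to $S^1\times\R^3$ and asymptotic to $\gamma$. It is a warped product of a circle over $\R^3$.
\end{thm}

\begin{thm}\label{thm:nondeg}
Let $\Sigma$ be any closed surface, and let $(X,G,U)$ be a static expander asymptotic to a static cone over $\Sigma\times S^1$. If $h$ is an $\mathrm O(2)$-invariant symmetric $2$-tensor with $|h|=O(r^{-2})$ and
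\[
Lh:=\Delta h+\nabla_{\nabla U}h+2\Rm(h)=0,
\]
then $h=0$.
\end{thm}

The cones in Theorem \ref{thm:main} form an infinite-dimensional family, and their scalar curvature may have either sign. The restriction on the topology cannot be dropped, because some of these cones are also filled by solitons on $S^2\times\R^2$. There the circle action has fixed points, and Deruelle, Ozuch and Schulze \cite{DOS26} found unstable solitons. We make no claim about solitons that fail to inherit the circle action of the cone.

\begin{cor}\label{cor:sym}
Every isometry of $(S^2,\sigma)$ that preserves $w$ extends to an isometry of the soliton in Theorem \ref{thm:main}.
\end{cor}

The proof begins with the conformal change used in Kaluza--Klein theory. It turns the soliton equation into the three-dimensional Einstein equation coupled to two scalar fields with a potential. Two maximum principles show that the resulting metric has negative sectional curvature, bounded above by $-v/2$ for an explicit positive function $v$.

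The main step is Theorem \ref{thm:nondeg}. We write the second variation of the Einstein--scalar action in a suitable gauge and apply a Hardy identity with weight $v$. The integrand is then positive by an inequality for $2\times2$ matrices. This combines two known devices: the use of the curl in Koiso's rigidity theorem \cite{Koi78}, and the use of a curvature as a weight in the estimate of Anderson and Chow \cite{AC05}.

The remainder is a continuity argument of the kind used in \cite{Der16,BC23}, and in \cite{ACD02} for static Einstein metrics. Negative curvature of the orbit space prevents collapsing, which is why we need no sign on the scalar curvature. To count the solitons over one cone, we use the continuity of the asymptotic slopes in the cohomogeneity one family, proved in \cite{Raj25}.

Sections \ref{sec:eq} and \ref{sec:id} contain the equations and the curvature identities. Section \ref{sec:asym} collects facts about the conical end. Theorem \ref{thm:nondeg} is proved in Section \ref{sec:nondeg}. We deform a soliton along with its cone in Section \ref{sec:deform}, establish properness in Section \ref{sec:proper}, and prove Theorem \ref{thm:main} in Section \ref{sec:count}. Appendix A derives a second variation formula, and Appendix B contains the linear theory.

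\section{Soliton Equations and Conditions at Infinity}\label{sec:eq}

\begin{defn}\label{def:ac}
A \textbf{circle-invariant expander} is a complete connected Riemannian $4$-manifold $(X,G)$ with a function $U$ satisfying
\begin{equation}\label{eq:sol}
\Ric_G+G=\nabla^2U,
\end{equation}
together with an isometric $S^1$-action preserving $U$. It is \textbf{asymptotic} to the cone \eqref{eq:cone} if it is equipped with an equivariant embedding $\iota:(r_0,\infty)\times\Sigma\times S^1\to X$ such that:
\begin{enumerate}
\item $X\setminus\iota(\{r>r_1\})$ is compact for every $r_1>r_0$;
\item $\iota^*\nabla U=r\partial_r$;
\item $|\nabla_\gamma^k(\iota^*G-\gamma)|_\gamma=O(r^{-2-k})$ for every $k\geq0$.
\end{enumerate}
Two expanders asymptotic to $\gamma$ are \textbf{equivalent} if an equivariant isometry $f$ between them satisfies $f\circ\iota=\iota'$ for large $r$.
\end{defn}

We write $Z=\nabla U$, and we use $\iota$ to regard $r$ as a function on the end of $X$. The field $Z$ is complete, and its flow extends $\iota$ to an embedding of $\{r>0\}$. An equivalence preserves $Z$, since the difference of the two potentials has vanishing Hessian and is constant on an open set.

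The function $R_G+|\nabla U|^2-2U$ is constant, and $\Delta_GU=R_G+4$. We add a constant to $U$ so that
\begin{equation}\label{eq:norm}
\Delta_GU+|\nabla U|^2=2U.
\end{equation}
Then $U=r^2/2+O(1)$.

An expander is \textbf{static} if $X=M\times S^1$ and
\[
G=g+e^{2\varphi}d\theta^2
\]
for a metric $g$ and a function $\varphi$ on a $3$-manifold $M$, and $\iota$ is the product of a map into $M$ with the identity of $S^1$. The group $\mathrm O(2)$ then acts by isometries on the second factor. Set
\[
u=U+\varphi,\qquad \Delta_u=\Delta_g+\langle\nabla u,\nabla\,\cdot\,\rangle_g .
\]
By the curvature formulas for warped products, \eqref{eq:sol} and \eqref{eq:norm} become
\begin{equation}\label{eq:red}
\Ric_g-d\varphi^2+g=\nabla^2u,\qquad \Delta_u\varphi=1,\qquad \Delta_uU=2U.
\end{equation}

Now define
\begin{equation}\label{eq:P}
\hg=e^{2u}g,\qquad \Phi=(\Phi^1,\Phi^2)=(u,\varphi):M\to\R^2,\qquad P(u,\varphi)=2(1+u-\varphi)e^{-2u}.
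\end{equation}
We have $\Ric_{\hg}=\Ric_g-\nabla^2u+du^2-(\Delta_uu)g$ and $\Delta_{\hg}=e^{-2u}\Delta_u$. Hence \eqref{eq:red} is equivalent to
\begin{equation}\label{eq:ES}
\Ric_{\hg}=\sum_A d\Phi^A\otimes d\Phi^A-P\hg,\qquad \Delta_{\hg}\Phi^A=-\tfrac12\partial_AP.
\end{equation}
These are the Euler--Lagrange equations of
\begin{equation}\label{eq:action}
\int\left(-R_{\hg}+|d\Phi|_{\hg}^2-P(\Phi)\right)dV_{\hg}.
\end{equation}
The equations \eqref{eq:ES} are invertible linear combinations of \eqref{eq:sol} and \eqref{eq:norm}. Their linearizations at a solution are therefore equivalent as well.

\section{Curvature Identities}\label{sec:id}

Throughout this section we fix a static expander asymptotic to a static cone. Let $s=\Delta_gu$ and $q=|\nabla\varphi|_g^2$. By \eqref{eq:red},
\begin{equation}\label{eq:s}
s=R_g+3-q=2U+1-|\nabla u|_g^2 .
\end{equation}
The weighted Ricci tensor $\Ric_g-\nabla^2u$ equals $d\varphi^2-g$. The Bochner formula for $\Delta_u$, applied to $u$ and to $\varphi$, therefore gives
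\begin{align}
\Delta_us&=2s-2|\nabla^2u|^2-2\left(1-\langle\nabla u,\nabla\varphi\rangle\right)^2,\label{eq:Ds}\\
\Delta_uq&=2|\nabla^2\varphi|^2+2q^2-2q.\label{eq:Dq}
\end{align}
The resulting bounds are soliton versions of estimates for List's flow \cite{Lis08}.

\begin{lem}\label{lem:signs}
We have $U>0$, $s\geq0$ and $q<1$ on $M$.
\end{lem}

\begin{proof}
At infinity $U\to\infty$, $s\to3$ and $q\to0$. By \eqref{eq:red} and \eqref{eq:Ds}, neither $U$ nor $s$ has a negative minimum. By \eqref{eq:Dq}, $q$ has no maximum greater than $1$. The strict inequalities follow from the strong maximum principle, applied to $\Delta_uU=2U$ and to $\Delta_u(1-q)\leq2q(1-q)$.
\end{proof}

For the rest of this section, norms and derivatives refer to $\hg$. Put
\[
m_{AB}=\langle d\Phi^A,d\Phi^B\rangle,\qquad p=\tr m,\qquad v=P-p .
\]
By \eqref{eq:s} and Lemma \ref{lem:signs},
\begin{equation}\label{eq:v}
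v=e^{-2u}(s+1-q)>0 .
\end{equation}

\begin{lem}\label{lem:neg}
The metric $\hg$ is complete, and its sectional curvatures lie in $[-P,-v/2]$. If $\Sigma=S^2$, then $M$ is simply connected, and hence diffeomorphic to $\R^3$.
\end{lem}

\begin{proof}
The function $u$ is bounded below, so $\hg$ is complete. By \eqref{eq:ES}, the plane with unit normal $\nu$ has curvature
\[
\tfrac12R_{\hg}-\Ric_{\hg}(\nu,\nu)=-\tfrac12v-|d\Phi(\nu)|^2\in[-P,-v/2].
\]
Thus the universal cover of $M$ is $\R^3$. If $\Sigma=S^2$, the end of $M$ is simply connected, so it lifts to $|\pi_1M|$ distinct ends of $\R^3$. Therefore $\pi_1M$ is trivial.
\end{proof}

Let $H^A$ be the trace-free Hessian of $\Phi^A$. We record the derivatives of the potential by a vector and a symmetric matrix on $\R^2$:
\[
\kappa=D\log P,\qquad K=-D^2\log P .
\]
Writing $n=1+U$, we find from \eqref{eq:P} that
\begin{equation}\label{eq:kappa}
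\kappa=\left(\tfrac1n-2,\,-\tfrac1n\right),\qquad K=\ell\otimes\ell,\qquad \ell=\tfrac1n(1,-1).
\end{equation}

\begin{lem}\label{lem:v}
With $k=\sum_A\kappa_A\,d\Phi^A$, we have
\begin{align}
dv&=-2\sum_AH^A(d\Phi^A)+\tfrac43Pk,\label{eq:dv}\\
-\tfrac12\Delta v&=\sum_A|H^A|^2+\tfrac13P^2|\kappa|^2+|m|^2-Pp+P\big(\langle K,m\rangle-m(\kappa,\kappa)\big).\label{eq:Dv}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:ES}, $\nabla^2\Phi^A=H^A-\frac16P\kappa_A\hg$. Together with $dP=Pk$, this gives \eqref{eq:dv}. Next, $D^2P=P(\kappa\otimes\kappa-K)$. The chain rule and the Bochner formula give
\begin{align*}
\Delta P&=\langle D^2P,m\rangle-\tfrac12P^2|\kappa|^2,\\
\Delta p&=2\sum_A|H^A|^2+\tfrac16P^2|\kappa|^2+2|m|^2-2Pp-\langle D^2P,m\rangle .
\end{align*}
Subtracting the first equation from the second proves \eqref{eq:Dv}.
\end{proof}

\section{Asymptotics}\label{sec:asym}

Let $\Theta_\tau$ be the flow of $-Z$. An expander generates the Ricci flow $G_t=2t\,\Theta^*_{\frac12\log2t}G$ for $t>0$, with $G_{1/2}=G$. If $\delta_c$ denotes the dilation $r\mapsto cr$, then
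\begin{equation}\label{eq:flow}
\iota^*G_t=2t\,\delta_{1/\sqrt{2t}}^*\,\iota^*G .
\end{equation}
By scaling, condition (3) of Definition \ref{def:ac} says exactly that $\iota^*G_t$ extends smoothly to $t=0$ on $\{r>0\}$, with initial value $\gamma$. The first lemma makes this uniform; compare \cite[Lemma 2.9]{BC23}. Convergence of cones always means smooth convergence of $(\sigma,w)$.

\begin{lem}\label{lem:unif}
Suppose that $\gamma_i\to\gamma$ and that $(X_i,G_i,U_i,\iota_i)$ is asymptotic to $\gamma_i$. There are constants $r_1$ and $C_k$, independent of $i$, such that
\[
\left|\nabla^k\big(\iota_i^*G_i-\gamma_i+\Ric_{\gamma_i}\big)\right|\leq C_kr^{-4-k}\qquad\text{on }\{r\geq r_1\}.
\]
\end{lem}

\begin{proof}
We use Lu's version \cite{Lu10} of Perelman's pseudolocality theorem. It concerns a complete Ricci flow of bounded curvature in which an initial ball of radius $\varrho$ has $|\Rm|\leq\varrho^{-2}$ and volume at least $c\varrho^4$. It provides $\eta=\eta(c)>0$ such that $|\Rm|\leq(\eta\varrho)^{-2}$ at the center of the ball for a time $(\eta\varrho)^2$.

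Apply this to the flow $G_{i,t}$ started at a time $t_0>0$, and let $t_0\to0$. We obtain a uniform curvature bound on $\{\frac12\leq r\leq2\}\times[0,T]$, with $T>0$ independent of $i$. Shi's local estimates with smooth initial data \cite[Theorem 3.29]{MT07} then bound all space and time derivatives of $\iota_i^*G_{i,t}$ near $\{r=1\}$. There $\iota_i^*G_{i,t}=\gamma_i-2t\Ric_{\gamma_i}+O(t^2)$ in every $C^k$ norm, uniformly in $i$. Now rescale using \eqref{eq:flow}.
\end{proof}

\begin{lem}\label{lem:chart}
Let $(X,G,U,\iota)$ be as in Definition \ref{def:ac}. If another map $\iota'$ carries $r\partial_r$ to $Z$, and $d_G(\iota,\iota')$ is bounded for large $r$, then $\iota'=\iota$ for large $r$.
\end{lem}

\begin{proof}
Far out on the end, $\nabla^2U\geq\frac12G$. If two integral curves of $Z$ remain a bounded distance $d$ apart in this region, then $d'\geq d/2$ almost everywhere. This forces $d=0$.
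\end{proof}

We say that a tensor $T$ \textbf{decays at rate} $\lambda$ if $|\nabla^kT|=O(e^{-\lambda r^2/2})$ for every $k$. On $M$, this is always measured with $g$.

\begin{lem}\label{lem:gauss}
Consider an end whose metric approaches a cone as in Definition \ref{def:ac}(3). Let $Y$ be a vector field and $B$ a bundle endomorphism. Suppose that $Y-r\partial_r$ and $B$ are bounded with all their derivatives, and that $|B|\to0$ at infinity. If
\[
\Delta T+\nabla_YT=BT,\qquad |T|=O(r^{-2}),
\]
then $T$ decays at every rate $\lambda\in(0,1)$.
\end{lem}

\begin{proof}
By Kato's inequality, $|T|$ is a subsolution of $\mathcal A=\Delta+\nabla_Y+|B|$. For large $r$,
\[
\mathcal Ar^{-1}=(-1+o(1))r^{-1}<0,\qquad \mathcal Ae^{-\lambda r^2/2}=\big((\lambda^2-\lambda)r^2+O(r)\big)e^{-\lambda r^2/2}<0 .
\]
So $r\big(|T|-Ce^{-\lambda r^2/2}\big)$ has no positive interior maximum in a region $\{r\geq r_1\}$. It tends to zero at infinity, and for large $C$ it is negative on $\{r=r_1\}$. Hence it is nonpositive. Interior estimates on balls of radius $1/r$ bound the derivatives, at the cost of powers of $r$.
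\end{proof}

The last lemma of this section reduces Theorem \ref{thm:main} to static expanders.

\begin{lem}\label{lem:static}
A circle-invariant expander that is diffeomorphic to $S^1\times\R^3$ and asymptotic to a static cone over $S^2\times S^1$ is equivalent to a static one.
\end{lem}

\begin{proof}
An orbit in the end generates $\pi_1X=\mathbb Z$, and all orbit maps $S^1\to X$ are homotopic. A point with nontrivial stabilizer would make this generator trivial or a proper power. So the action is free, and $M=X/S^1$ is simply connected.

Write $G=g+e^{2\varphi}\vartheta^2$, where $\vartheta$ is a connection form with curvature $F=d\vartheta$. On the end, $\vartheta=d\theta+A$ with $|\nabla^kA|=O(r^{-3-k})$. The mixed components of \eqref{eq:sol} read $\dv_g(e^{U+3\varphi}F)=0$. Applying $d$, and setting $Y=\nabla(U+3\varphi)$, we get
\[
-d\,d^*F+\Lie_YF=0,\qquad\text{and hence}\qquad \Delta F+\nabla_YF+2F=O(r^{-2})*F .
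\]
Thus Lemma \ref{lem:gauss} applies to $r^2F$, with drift $Y-4\nabla\log r$, and $F$ decays at every rate $\lambda<1$.

The closed form $e^{U+3\varphi}*F$ equals $d\psi$ for a function $\psi=O(e^{r^2/8})$. By Stokes' theorem,
\[
\int_Me^{U+3\varphi}|F|^2\,dV_g=\int_Md(\psi F)=0 .
\]
So the connection is flat, and $X$ is a warped product. Finally, $A$ is closed, and $A(\partial_r)=0$ because $Z$ is horizontal. Hence $A$ is pulled back from $S^2$, and its decay forces $A=0$. The product structure can therefore be chosen to match $\iota$.
\end{proof}

\section{Nondegeneracy}\label{sec:nondeg}

In this section we prove Theorem \ref{thm:nondeg}. Unless stated otherwise, norms, derivatives and integrals on $M$ refer to $\hg$.

We write a variation of $(\hg,\Phi)$ as $(2\ep,\chi)$, where $\chi:M\to\R^2$ and $\ep$ is regarded as a symmetric endomorphism of $TM$. Set
\[
\tau=\tr\ep,\qquad \eo=\ep-\tfrac13\tau\,\mathrm{Id},\qquad \beta=\dv\ep-d\tau,\qquad j=\sum_A\chi^Ad\Phi^A .
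\]
We call $(\ep,\chi)$ a \textbf{Jacobi field} if it solves the linearization of \eqref{eq:ES}. We will work in the gauge $\beta=j$.

\begin{lem}\label{lem:gauge}
Suppose that $(\ep,\chi)$ decays at every rate $\lambda<1$. There is a vector field $\xi$, decaying at every rate $\lambda<3/4$, such that $(\ep+\frac12\Lie_\xi\hg,\ \chi+d\Phi(\xi))$ satisfies $\beta=j$.
\end{lem}

\begin{proof}
Let $\alpha=\hg(\xi,\cdot)$. The transformation adds $-\frac12d^*d\alpha+\Ric(\xi)$ to $\beta$, and it adds $\sum_Ad\Phi^A(\xi)\,d\Phi^A$ to $j$. By \eqref{eq:ES}, we must solve
\begin{equation}\label{eq:proca}
\tfrac12d^*d\alpha+P\alpha=b,\qquad b:=\beta-j .
\end{equation}
Put $c=3/4$ and $\alpha=e^{cu}\zeta$. Testing with $e^{-cu}\zeta'$ gives the weak form
\[
\int\tfrac12\langle d\zeta+c\,du\wedge\zeta,\ d\zeta'-c\,du\wedge\zeta'\rangle+P\langle\zeta,\zeta'\rangle=\int e^{-cu}\langle b,\zeta'\rangle .
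\]
Complete the compactly supported $1$-forms in the norm $\int|d\zeta|^2+P|\zeta|^2$. Since $|du|^2<P$ by \eqref{eq:v}, the left side is bounded and coercive on this space. The right side is bounded because
\[
\int e^{-2cu}P^{-1}|b|^2\,dV_{\hg}\leq\int e^{3u/2}|b|_g^2\,dV_g<\infty .
\]
The Lax--Milgram theorem gives a solution. The finiteness of $\int P|\zeta|^2$ implies
\begin{equation}\label{eq:xiL2}
\int e^{3u/2}|\xi|_g^2\,dV_g<\infty .
\end{equation}

Applying $d^*$ to \eqref{eq:proca} gives $d^*\alpha=\xi(\log P)+P^{-1}d^*b$. Hence
\[
(d^*d+d\,d^*)\alpha=2b-2P\alpha+d\big(\xi(\log P)+P^{-1}d^*b\big).
\]
Written in terms of $g$ and $\xi$, this is an elliptic system with principal part $-\Delta_g$. Its coefficients are uniformly bounded after rescaling $g$-balls of radius $1/r$ to unit size. Interior estimates and \eqref{eq:xiL2} show that $\xi$ is smooth and has the stated decay.
\end{proof}

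Define $1$-forms
\[
E^A=\eo(d\Phi^A)-\tfrac12d\chi^A,\qquad D^A=d\chi^A-\chi^A\frac{dv}{v},
\]
and the function
\begin{equation}\label{eq:I}
\begin{split}
I={}&\sum_A\Big(3|E^A|^2+\tfrac14|D^A|^2+\chi^A\langle H^A,\eo\rangle\Big)+\frac v2|\eo|^2\\
&+\tfrac12m(\chi,\chi)+P\Big(\tfrac12K(\chi,\chi)-\tfrac16(\kappa\cdot\chi)^2\Big)-\frac{\Delta v}{4v}|\chi|^2 .
\end{split}
\end{equation}

\begin{lem}\label{lem:identity}
Let $(\ep,\chi)$ be a Jacobi field that satisfies $\beta=j$ and decays at some rate $\lambda>1/2$. Then $\tau=-\kappa\cdot\chi$ and
\[
\int_M|\sym\curl\ep|^2+I=0 .
\]
\end{lem}

\begin{proof}
\textbf{Step 1:} The trace of \eqref{eq:ES} is $R=p-3P$. The variation of $R$ is $2\dv\beta-2\langle\Ric,\ep\rangle$, so
\[
\dv\beta=\langle d\Phi,d\chi\rangle-P\tau-\tfrac32P\,\kappa\cdot\chi .
\]
On the other hand, $\dv j=\langle d\Phi,d\chi\rangle-\frac12P\,\kappa\cdot\chi$. Thus $\beta=j$ implies $\tau=-\kappa\cdot\chi$.

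\medskip
\noindent\textbf{Step 2:} For the moment, let $(\ep,\chi)$ be an arbitrary compactly supported variation. Evaluate \eqref{eq:action} on the metric $\hg((1+t\ep)\,\cdot\,,(1+t\ep)\,\cdot\,)$ and the map $\Phi+t\chi$, and let $Q$ be the coefficient of $t^2$. By Appendix A, the scalar curvature contributes $\int|\sym\curl\ep|^2-\frac12|\beta|^2$. The other terms come from expanding
\[
\Big(|(1+t\ep)^{-1}(d\Phi+t\,d\chi)|^2-P(\Phi+t\chi)\Big)\det(1+t\ep).
\]
Here $\det(1+t\ep)=1+t\tau+t^2(\frac13\tau^2-\frac12|\eo|^2)+O(t^3)$. With sums over $A$ understood, we obtain
\begin{align*}
Q=\int\ &|\sym\curl\ep|^2-\tfrac12|\beta|^2+|d\chi|^2-4\eo(d\Phi,d\chi)+3|\eo(d\Phi)|^2+\tfrac23\tau\langle d\Phi,d\chi\rangle\\
&+\tfrac v2|\eo|^2-\tfrac13P\tau^2-P\tau\,\kappa\cdot\chi+\tfrac12P\big(K(\chi,\chi)-(\kappa\cdot\chi)^2\big).
\end{align*}
The third, fourth and fifth terms add up to $3\sum_A|E^A|^2+\frac14|d\chi|^2-\eo(d\Phi,d\chi)$. Since $\dv\eo=\beta+\frac23d\tau$ and $\Delta\Phi=-\frac12P\kappa$, integration by parts gives
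\[
\int-\eo(d\Phi,d\chi)+\tfrac23\tau\langle d\Phi,d\chi\rangle=\int\sum_A\chi^A\langle H^A,\eo\rangle+\langle\beta,j\rangle+\tfrac13P\tau\,\kappa\cdot\chi .
\]
We also have $|j|^2=m(\chi,\chi)$ and the Hardy identity
\[
\int|d\chi|^2=\int\sum_A|D^A|^2-\frac{\Delta v}{v}|\chi|^2 .
\]
Substituting these and completing squares, we arrive at
\begin{equation}\label{eq:Q}
Q=\int|\sym\curl\ep|^2+I-\tfrac12|\beta-j|^2-\tfrac13P(\tau+\kappa\cdot\chi)^2 .
\end{equation}

\medskip
\noindent\textbf{Step 3:} Since $(\hg,\Phi)$ is a critical point, $2Q$ is also the integral of $(\ep,\chi)$ paired with the linearized Euler--Lagrange equations. Consider the integrands of both expressions for $Q$ with respect to $dV_g$. Each is a quadratic form in $(\ep,\chi)$ and its $g$-derivatives, with coefficients bounded by $e^{r^2/2}$ times a power of $r$. Here we use \eqref{eq:v} and the fact that $s+1-q\to4$ at infinity.

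By a cutoff argument, the two expressions therefore agree for all variations decaying at a rate $\lambda>1/2$. For a Jacobi field we get $Q=0$, and the last two terms of \eqref{eq:Q} vanish by the gauge condition and Step 1.
\end{proof}

The next lemma is where the precise form of the potential $P$ is used.

\begin{lem}\label{lem:pos}
We have $I>0$ wherever $\chi\neq0$, and $I\geq\frac v2|\eo|^2$ wherever $\chi=0$.
\end{lem}

\begin{proof}
The second statement is clear from \eqref{eq:I}. Fix a point where $\chi\neq0$. All our formulas are homogeneous under $(\hg,P)\mapsto(c\hg,P/c)$ and covariant under constant rotations of $\R^2$. So we may assume that $P=1$ and $\chi=e_1=(1,0)$ at this point. Then $v+p=1$.

\medskip
\noindent\textbf{Step 1:} Set $S_1=\eo+H^1/v$ and $S_2=H^2/v$, and let
\[
\mathcal S=3|E^1|^2+\tfrac14|D^1|^2+\tfrac v2\big(|S_1|^2+|S_2|^2\big).
\]
Insert \eqref{eq:Dv} into \eqref{eq:I} and discard $3|E^2|^2+\frac14|D^2|^2$. This gives
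\begin{equation}\label{eq:I1}
2vI\geq2v\mathcal S+v\big(m_{11}+K_{11}-\tfrac13\kappa_1^2\big)+\tfrac13|\kappa|^2+|m|^2-p+\langle K,m\rangle-m(\kappa,\kappa).
\end{equation}

\medskip
\noindent\textbf{Step 2:} The four quantities in $\mathcal S$ are not independent. By \eqref{eq:dv},
\[
\frac{2}{3v}\,k=S_1(d\Phi^1)+S_2(d\Phi^2)-E^1-\tfrac12D^1 .
\]
Pair this with $k$ and apply the Cauchy--Schwarz inequality. The tensors $S_A$ are symmetric and trace-free. The symmetric trace-free part of $a\otimes k$ has squared norm $\frac12|a|^2|k|^2+\frac16\langle a,k\rangle^2$. Hence
\[
\frac{4|k|^4}{9v^2}\leq\mathcal S\left(\frac43|k|^2+\frac1v\Big(p|k|^2+\frac13\sum_A\langle d\Phi^A,k\rangle^2\Big)\right).
\]
Now $|k|^2=m(\kappa,\kappa)$. By the Cayley--Hamilton theorem,
\[
\sum_A\langle d\Phi^A,k\rangle^2=|m\kappa|^2=p|k|^2-|\kappa|^2\det m .
\]
So the factor multiplying $\mathcal S$ equals $(4|k|^2-|\kappa|^2\det m)/(3v)$. Using $x^2/(x-y)\geq x+y$ for $x>y$, we conclude that
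\begin{equation}\label{eq:I2}
2v\mathcal S\geq\tfrac23m(\kappa,\kappa)+\tfrac16|\kappa|^2\det m .
\end{equation}
This also holds when $k=0$, because the right side then vanishes.

\medskip
\noindent\textbf{Step 3:} Let $\kappa^\perp$ be the rotation of $\kappa$ through a right angle. We have
\[
|m|^2-p=-pv-2\det m,\qquad |\kappa|^2-m(\kappa,\kappa)=v|\kappa|^2+m(\kappa^\perp,\kappa^\perp).
\]
Introduce
\[
N=K+\tfrac13\kappa^\perp\otimes\kappa^\perp,\qquad m'=m+v\,e_1\otimes e_1,\qquad \mu=2-\tfrac16|\kappa|^2 .
\]
Then \eqref{eq:I1} and \eqref{eq:I2} combine to
\[
2vI\geq\langle N,m'\rangle-v\,m_{22}-\mu\det m .
\]
By \eqref{eq:kappa}, $|\kappa|^2=4-4/n+2/n^2<4$, so $\mu>1$. Since $\det m'=\det m+v\,m_{22}$, it follows that
\begin{equation}\label{eq:I3}
2vI\geq\langle N,m'\rangle-\mu\det m' .
\end{equation}

\medskip
\noindent\textbf{Step 4:} Again by \eqref{eq:kappa},
\[
\tr N=\frac2{n^2}+\frac{|\kappa|^2}3,\qquad \det N=\frac{(\ell\cdot\kappa)^2}3=\frac{4U^2}{3n^4}>0 .
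\]
So $N$ has positive eigenvalues $N_1,N_2$. The number $\nu=(\sqrt{N_1}+\sqrt{N_2})^2=\tr N+2\sqrt{\det N}$ satisfies
\[
\nu-\mu=\frac1{n^2}\left(1+\Big(\frac4{\sqrt3}-2\Big)U\right)>0 .
\]
The matrix $m'$ is nonnegative and has trace $1$. Let $x,y$ be its diagonal entries in an orthonormal eigenbasis of $N$. Then $x+y=1$, and
\[
\langle N,m'\rangle=(N_1x+N_2y)(x+y)\geq\nu xy\geq\nu\det m' .
\]
By \eqref{eq:I3}, $2vI\geq(1-\mu/\nu)\langle N,m'\rangle>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
By Lemma \ref{lem:gauss}, $h$ decays at every rate $\lambda<1$. Write $\dv_U=e^{-U}\dv_Ge^U$ and $\mathcal R=\Ric_G+G-\nabla^2U$. We use two standard identities on a gradient soliton; see for instance \cite{CM21}. The first is
\[
\dv_ULh=(\Delta+\nabla_Z-1)\dv_Uh .
\]
The second says that the variation of $\mathcal R$ in the direction $(\dot G,\dot U)=(h,-\frac12\tr h)$ is $-\frac12Lh+\frac12\Lie_{\dv_Uh}G$. The first identity and the maximum principle give $\dv_Uh=0$. By the second, $(h,-\frac12\tr h)$ solves the linearization of \eqref{eq:sol}.

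For an arbitrary pair $(G,U)$, the contracted Bianchi identity reads
\[
2\dv_U\mathcal R=d\big(\tr\mathcal R-\Delta_GU-|\nabla U|^2+2U\big).
\]
So the variation of $\Delta_GU+|\nabla U|^2-2U$ is constant. It decays, so it vanishes. Thus \eqref{eq:norm} is also preserved to first order.

Since $h$ is $\mathrm O(2)$-invariant, it has the form $\dot g+2\dot\varphi\,e^{2\varphi}d\theta^2$. Through \eqref{eq:P} it defines a Jacobi field that decays at every rate $\lambda<1$. Apply Lemma \ref{lem:gauge}, and call the resulting Jacobi field $(\ep,\chi)$. Lemmas \ref{lem:identity} and \ref{lem:pos} give first $\chi=0$, and then $\eo=0$ and $\tau=0$. Hence the original variation is $-\Lie_\xi(\hg,\Phi)$, which means that $h=-\Lie_\xi G$. Finally,
\[
\int_X|h|^2e^U\,dV_G=-\int_X\langle h,\Lie_\xi G\rangle e^U\,dV_G=2\int_X(\dv_Uh)(\xi)\,e^U\,dV_G=0 .\qedhere
\]
\end{proof}

\section{Deforming a Soliton with Its Cone}\label{sec:deform}

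The implicit function theorem produces solitons whose vector field is not known to be a gradient. This issue also arises in \cite{BC23}. We deal with it by a direct argument.

\begin{lem}\label{lem:grad}
Let $(X,G)$ be complete, with $\Ric+G=\frac12\Lie_YG$. Suppose that conditions (1)--(3) of Definition \ref{def:ac} hold with $Y$ in place of $\nabla U$. Then $Y=\nabla U$ for $U=\frac12(R+4+|Y|^2)$.
\end{lem}

\begin{proof}
Let $\omega=dY^\flat$, so that $\nabla_iY_j=R_{ij}+G_{ij}+\frac12\omega_{ij}$. The divergence of the soliton equation gives $\Delta Y+\Ric(Y)=0$. In terms of $V=Y^\flat-dU$, this is
\begin{equation}\label{eq:V}
2V_j=\nabla^i\omega_{ij}+Y^i\omega_{ij}.
\end{equation}
Applying $d$ gives $2\omega=-d\,d^*\omega+\Lie_Y\omega$. On the end, $\omega=d\big((G-\gamma)(r\partial_r,\cdot)\big)=O(r^{-2})$ and $\nabla Y-G=O(r^{-2})$. By the Weitzenb\"ock formula, Lemma \ref{lem:gauss} applies to $\omega$. So $\omega$ and $V$ decay at every rate $\lambda<1$.

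Multiply \eqref{eq:V} by $V^je^U$ and integrate. Since $\omega(V,V)=0$, we may replace $Y$ by $\nabla U$. Since $dV=\omega$, we get
\[
2\int|V|^2e^U=-\tfrac12\int\omega_{ij}\omega^{ij}e^U\leq0 .\qedhere
\]
\end{proof}

From now on, $\cE=(M,g,\varphi,U,\iota)$ denotes a static expander with its chart at infinity.

\begin{defn}\label{def:conv}
We say that $\cE_i$ \textbf{converges} to $\cE$ if the asymptotic cones converge and there are diffeomorphisms $\psi_i:M\to M_i$ with the following properties: $\psi_i\circ\iota=\iota_i$ on a fixed region $\{r\geq r_1\}$, and $\psi_i^*(g_i,\varphi_i,U_i)\to(g,\varphi,U)$ in $C^\infty_{\mathrm{loc}}$.
\end{defn}

\begin{thm}\label{thm:local}
Let $\cE$ be asymptotic to $\gamma$. For every static cone $\gamma'$ near $\gamma$ there is a static expander $\cE(\gamma')$ on the same manifold and asymptotic to $\gamma'$, with $\cE(\gamma)=\cE$. These expanders have the following properties.
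\begin{enumerate}
\item As $\gamma'\to\gamma$, the metric of $\cE(\gamma')$ converges to $G$ in $C^2$ and its soliton field converges to $Z$ in $C^1$. On a fixed region $\{r\geq r_2\}$, its chart stays a uniformly bounded distance from $\iota$.
\item If $\cE_i\to\cE$ and $\cE_i$ is asymptotic to $\gamma_i$, then $\cE_i$ is equivalent to $\cE(\gamma_i)$ for large $i$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the spaces $\cC^k$ and $\cD^k$ of $\mathrm O(2)$-invariant tensors defined in Appendix B.

\medskip
\noindent\textbf{Step 1: Solving the gauged equation.} Fix a cutoff $\eta(r)$ that is supported in the end and equals $1$ for large $r$. Put $\bar G=G+\eta(\gamma'-\gamma)$. For $G'=\bar G+h$, let $W^k=G'^{ij}(\Gamma'^k_{ij}-\bar\Gamma^k_{ij})$ be the DeTurck field, and set
\[
\mathcal F(\gamma',h)=-2\Ric_{G'}+\Lie_{Z+W}G'-2G' .
\]
The only terms containing the unbounded field $Z$ are
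\[
\Lie_ZG'-2G'=2\Ric_G+Z(\eta)(\gamma'-\gamma)+\nabla_Zh+\Ric_G\circ\,h+h\circ\Ric_G .
\]
So $\mathcal F(\gamma',\cdot)$ is a smooth map from a ball in $\cD^0$ to $\cC^0$. This map and its derivative depend continuously on $\gamma'$. We have $\mathcal F(\gamma,0)=0$, and the derivative in $h$ at this point is $L$.

By Lemma \ref{lem:fred} and Theorem \ref{thm:nondeg}, $L:\cD^0\to\cC^0$ is invertible. Hence $\mathcal F(\gamma',h)=0$ has a unique small solution $h=h(\gamma')$, which depends continuously on $\gamma'$. By elliptic regularity, $G'$ is a smooth complete soliton with vector field $Y=Z+W$. It is a warped product because it is $\mathrm O(2)$-invariant.

\medskip
\noindent\textbf{Step 2: The chart at infinity.} Define $G'_t$ and $\bar G_t$ from $G'$ and $\bar G$ by the right side of \eqref{eq:flow}. The equation $\mathcal F=0$ says that $G'_t$ is a Ricci--DeTurck flow with background $\bar G_t$. Let $W_t$ be its DeTurck field.

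On compact subsets of $\{r>0\}$ and for small $t$, the background $\bar G_t=\iota^*G_t+\gamma'-\gamma$ is smooth up to $t=0$. Also $|\nabla^l(G'_t-\bar G_t)|\leq Ct^{1-l/2}$ for $l\leq2$, because $h\in\cC^2$. So $G'_t$ has bounded second space derivatives, a bounded time derivative, and the smooth initial value $\gamma'$. Parabolic Schauder estimates show that it is smooth up to $t=0$.

Solve $\partial_t\Psi_t=-W_t\circ\Psi_t$ with $\Psi_0=\mathrm{id}$. By scale invariance, $\Psi_t=\delta_{\sqrt{2t}}\circ\Psi\circ\delta_{1/\sqrt{2t}}$, where $\Psi=\Psi_{1/2}$ is defined for large $r$. Differentiating at $t=1/2$ gives $d\Psi(r\partial_r)=Y\circ\Psi$. The Ricci flow $\Psi_t^*G'_t$ is smooth up to $t=0$, with initial value $\gamma'$. Thus $\iota'=\iota\circ\Psi$ satisfies conditions (1)--(3) of Definition \ref{def:ac} for $G'$, $Y$ and $\gamma'$. It is a product map because $W$ has no $\theta$-component.

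By Lemma \ref{lem:grad}, $Y$ is a gradient. This defines $\cE(\gamma')$. Near $r=1$ we have $|W_t|\leq C\sqrt t$ uniformly in $\gamma'$, so $d(\iota',\iota)\leq Cr^{-2}$ on a fixed region. This proves (1).

\medskip
\noindent\textbf{Step 3: Local uniqueness.} Pull $\cE_i$ back to $M$ by $\psi_i$, and let $\bar G_i=G+\eta(\gamma_i-\gamma)$. The difference $Z_i-Z$ is supported in a fixed compact set and tends to zero. By Lemma \ref{lem:unif} and local convergence, $G_i-\bar G_i\to0$ in every $\cC^k$.

We look for a map $f=\exp^G\xi$, with $\xi\in\cD^1$ small, that solves
\begin{equation}\label{eq:harm}
\mathsf t_i(f)+df(Z_i)-Z\circ f=0 .
\end{equation}
Here $\mathsf t_i$ is the tension field for maps from $(X,G_i)$ to $(X,\bar G_i)$. Transport the left side back along the geodesics $t\mapsto\exp(t\xi)$. By the Jacobi equation, $df(Z)-Z\circ f$ becomes a smooth function of $\xi$ and $\nabla_Z\xi$. Its derivatives are uniformly bounded, because $\Rm\otimes Z$ and $\nabla Z$ are bounded with all their derivatives.

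So \eqref{eq:harm} defines uniformly smooth maps from a ball in $\cD^1$ to $\cC^1$. Their values at $\xi=0$ tend to zero. Their derivatives at $\xi=0$ tend to
\[
\Delta\xi+\Ric(\xi)+\nabla_Z\xi-\nabla_\xi Z=\Delta\xi+\nabla_Z\xi-\xi .
\]
This operator is injective by the maximum principle, and so invertible by Lemma \ref{lem:fred}. For large $i$ we therefore obtain equivariant diffeomorphisms $f_i$ solving \eqref{eq:harm}, with $\xi_i\to0$ in $\cD^1$.

Let $h_i=(f_i)_*G_i-\bar G_i$. Then $h_i\to0$ in $\cC^2$. Equation \eqref{eq:harm} says that $(f_i)_*Z_i=Z+W$, so $\mathcal F(\gamma_i,h_i)=0$. This equation in turn gives $\nabla_Zh_i\to0$ in $\cC^0$. Hence $h_i=h(\gamma_i)$ for large $i$. By Lemma \ref{lem:chart}, $f_i\circ\iota$ is the chart of $\cE(\gamma_i)$. This proves (2).
\end{proof}

\section{Properness}\label{sec:proper}

\begin{thm}\label{thm:proper}
Let $\gamma_i\to\gamma$ be static cones over $S^2\times S^1$, and let $\cE_i$ be static expanders asymptotic to $\gamma_i$. Then a subsequence of $\cE_i$ converges to a static expander asymptotic to $\gamma$.
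\end{thm}

\begin{proof}
Fix a large $r_1$ and let $\Omega_i=M_i\setminus\iota_i(\{r>r_1\})$. Lemma \ref{lem:unif} controls the geometry near $\partial\Omega_i$ and outside $\Omega_i$. Below, $C$ denotes constants independent of $i$, and we often omit the index. By \eqref{eq:red} and the maximum principle, $U\leq C$ on $\Omega_i$.

\medskip
\noindent\textbf{Step 1: Local bounds.} Let $x\in\Omega_i$. By \eqref{eq:v},
\[
|\nabla u|_g^2+|\nabla\varphi|_g^2<2+2U\leq C\qquad\text{on }B_g(x,1).
\]
Subtract the constant $u(x)$ from both $u$ and $\varphi$. This preserves \eqref{eq:red}, and hence \eqref{eq:ES}. Now $\Phi$ is bounded on the ball, and $\hg$ is uniformly equivalent to $g$ there.

By Lemma \ref{lem:neg}, $\hg$ has bounded curvature on the ball and infinite injectivity radius. So there are harmonic coordinates of a definite size at $x$ in which $\hg$ is bounded in $C^{1,\alpha}$ \cite{JK82}. In these coordinates \eqref{eq:ES} is an elliptic system, and bootstrapping bounds all derivatives of $\hg$ and $\Phi$. Consequently $g$ has uniformly bounded geometry on $\Omega_i$, including a lower bound on the injectivity radius. All derivatives of $U$ and $\varphi$ of positive order are uniformly bounded there as well.

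\medskip
\noindent\textbf{Step 2: The circles do not collapse.} We claim that $\varphi_i\geq-C$. This holds outside $\Omega_i$. Suppose that $\min\varphi_i\to-\infty$ along a subsequence. We have $s\geq0$ and
\[
\int_{\Omega_i}s\,dV_g=\int_{\partial\Omega_i}\partial_\nu u\leq C .
\]
By the pigeonhole principle, there are values $c_i$ of $\varphi_i$ such that the slabs $\{|\varphi_i-c_i|\leq1\}$ lie in $\Omega_i$ and the integrals of $s$ over them tend to zero.

Let $x_i$ be any points with $\varphi_i(x_i)=c_i$. Since $q<1$, the ball $B_g(x_i,1)$ lies in the slab. By Step 1, after normalizing $u$ and $\varphi$ and passing to a subsequence, we obtain a smooth limit on a small ball. This limit has $s\equiv0$.

In the limit, \eqref{eq:Ds} gives $\nabla^2u=0$. Then $U$ is constant by \eqref{eq:s}, and so $U=0$ by \eqref{eq:red}. Therefore
\[
u=\varphi,\qquad |\nabla\varphi|_g=1,\qquad \nabla^2\varphi=0,\qquad \Ric_g=d\varphi^2-g .
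\]
For $g$, the level sets of $\varphi$ are totally geodesic and have Gauss curvature $-1$. For $\hg=e^{2\varphi}g$, their second fundamental form is definite.

The points $x_i$ were arbitrary. So for large $i$, the set $\{\varphi_i=c_i\}$ is a smooth closed surface. It has negative Gauss curvature in the metric induced by $g_i$, and definite second fundamental form in $(M_i,\hg_i)$. By a theorem of Alexander \cite{Ale77}, a closed connected locally strictly convex surface in a complete simply connected $3$-manifold of nonpositive curvature is a sphere. This contradicts the Gauss--Bonnet theorem and proves the claim.

\medskip
\noindent\textbf{Step 3: Convergence.} By \eqref{eq:red}, $\dv_g(e^u\nabla\varphi)=e^u$. Hence $\int_{\Omega_i}e^u\,dV_g\leq C$. Since $u\geq\varphi\geq-C$, the volume of $\Omega_i$ is bounded. The set $\Omega_i$ is connected, so by Step 1 its diameter is bounded too.

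We can now take a pointed Cheeger--Gromov limit $(M,g,\varphi,U)$ with base points on $\partial\Omega_i$. By Lemma \ref{lem:unif}, the maps $\iota_i$ subconverge to an embedding $\iota$ that satisfies conditions (2) and (3) of Definition \ref{def:ac}. Condition (1) follows from the diameter bound.

On a fixed collar in the end, the Cheeger--Gromov maps differ from $\iota_i\circ\iota^{-1}$ by diffeomorphisms that tend smoothly to the identity. Interpolating between them on this collar gives the maps $\psi_i$ of Definition \ref{def:conv}.
\end{proof}

\section{Counting the Solitons}\label{sec:count}

For a static cone $\gamma$ over $S^2\times S^1$, let $\mathcal N(\gamma)$ be the number of equivalence classes of static expanders asymptotic to $\gamma$.

\begin{lem}\label{lem:count}
The number $\mathcal N(\gamma)$ is finite. Each of the sets $\{\mathcal N\geq1\}$ and $\{\mathcal N\geq2\}$ is open and closed in the space of static cones over $S^2\times S^1$.
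\end{lem}

\begin{proof}
By Theorem \ref{thm:proper}, any sequence of static expanders asymptotic to $\gamma$ subconverges to some $\cE$. By Theorem \ref{thm:local}(2), the terms of the subsequence are eventually equivalent to $\cE$. So $\mathcal N(\gamma)<\infty$. The set $\{\mathcal N\geq1\}$ is open by Theorem \ref{thm:local} and closed by Theorem \ref{thm:proper}.

Let $\gamma_i\to\gamma$, and let $\cE_i,\cE'_i$ be inequivalent expanders asymptotic to $\gamma_i$. Pass to limits $\cE,\cE'$. If these were equivalent, both $\cE_i$ and $\cE'_i$ would be equivalent to $\cE(\gamma_i)$ for large $i$. So $\{\mathcal N\geq2\}$ is closed.

Finally, let $\cE,\cE'$ be asymptotic to $\gamma$. Suppose that $\cE(\gamma_i)$ and $\cE'(\gamma_i)$ are equivalent for some sequence $\gamma_i\to\gamma$. By Theorem \ref{thm:local}(1), the equivalences subconverge in $C^1_{\mathrm{loc}}$ to an equivariant isometry $f$. It carries $Z$ to $Z'$, and $d(f\circ\iota,\iota')$ is bounded. By Lemma \ref{lem:chart}, $f$ is an equivalence between $\cE$ and $\cE'$. So $\{\mathcal N\geq2\}$ is open.
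\end{proof}

It remains to compute $\mathcal N$ at one of the cones $\gamma_c=dr^2+r^2(c^2g_{S^2}+d\theta^2)$. We need the following facts about the solitons of \cite{BDGW15,NW24}. We take them from \cite[Theorem 5.1 and Lemmas 6.13, 7.1, 8.1]{Raj25}, where the potential is $U(0)-U$ and its second derivative at the origin is $-\frac23U(0)$.

\begin{thm}[\cite{Raj25}]\label{thm:ode}
For all $a_0,U_0>0$ there is a unique smooth solution of \eqref{eq:sol} and \eqref{eq:norm} on $\R^3\times S^1$ of the form
\[
G=d\varrho^2+b(\varrho)^2g_{S^2}+a(\varrho)^2d\theta^2,\qquad U=U(\varrho),\qquad a(0)=a_0,\quad U(0)=U_0 .
\]
It is complete. Through a radial chart, it is asymptotic to the cone with $\sigma=(b'_\infty)^2g_{S^2}$ and $w=a'_\infty$, where $a'_\infty$ and $b'_\infty$ are the limits of $a'$ and $b'$. These limits are positive and depend continuously on $(a_0,U_0)$. Multiplying $a_0$ by a constant multiplies $a$ by that constant and leaves $b$ and $U$ unchanged.
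\end{thm}

For each $U_0$, choose $a_0$ so that $a'_\infty=1$, and call the resulting expander $\cE_{U_0}$. Its cone is $\gamma_{c(U_0)}$, for a continuous function $c$.

\begin{lem}\label{lem:rot}
Every static expander asymptotic to a cone $\gamma_c$ is equivalent to $\cE_{U_0}$, where $U_0=\min U$.
\end{lem}

\begin{proof}
The group $\mathrm{SO}(3)$ acts on the finite set of equivalence classes over $\gamma_c$ by precomposing $\iota$. Every rotation has roots of all orders, so this action is trivial. Hence each rotation of the cone extends to an isometry of $(M,g)$ preserving $\varphi$ and $U$. The extension is unique, so we obtain an isometric $\mathrm{SO}(3)$-action on $(M,\hg)$.

By Lemma \ref{lem:neg} and Cartan's theorem, this action has a fixed point $o$. So the expander is rotationally symmetric about $o$, and it is one of the solutions in Theorem \ref{thm:ode}. Since $\Delta_uU>0$, the radial function $U$ is increasing, and $U(o)=\min U$.

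By equivariance, we may choose polar coordinates in which $\iota(r,x)=(\varrho(r),x)$. The conditions $r\varrho'=U'(\varrho)$ and $\varrho/r\to1$ determine the function $\varrho$. The condition $w=1$ determines $a_0$.
\end{proof}

\begin{lem}\label{lem:inj}
The function $c$ is injective.
\end{lem}

\begin{proof}
A continuous, locally injective function on an interval is injective. So if the lemma fails, there are $U_i\neq U'_i$ with a common limit $U_*>0$ and with $c(U_i)=c(U'_i)$. By Theorem \ref{thm:proper}, $\cE_{U_i}$ and $\cE_{U'_i}$ subconverge to expanders asymptotic to $\gamma_{c(U_*)}$. Both limits have $\min U=U_*$, so by Lemma \ref{lem:rot} they are equivalent. By Theorem \ref{thm:local}(2), $\cE_{U_i}$ and $\cE_{U'_i}$ are then equivalent for large $i$. This is impossible, because their potentials have different minima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
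Lemmas \ref{lem:rot} and \ref{lem:inj} give $\mathcal N(\gamma_{c(1)})=1$. The space of pairs $(\sigma,w)$ is convex, so Lemma \ref{lem:count} gives $\mathcal N\equiv1$. By Lemma \ref{lem:neg}, each of these static expanders is diffeomorphic to $S^1\times\R^3$. By Lemma \ref{lem:static}, there are no other circle-invariant expanders on this manifold with the same cone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Precomposing $\iota$ with the given isometry produces a second static expander asymptotic to the same cone. The equivalence provided by Theorem \ref{thm:main} is the required extension.
\end{proof}

\appendix

\section{The Second Variation of Total Scalar Curvature}

Let $\ep$ be a compactly supported symmetric endomorphism on a Riemannian $3$-manifold $(M,\hg)$. Set $(\curl\ep)_{ij}=\epsilon_{ikl}\nabla_k\ep_{lj}$. This uses a local orientation, but the formula below does not depend on it.

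\begin{lem}
Let $\hg_t=\hg((1+t\ep)\,\cdot\,,(1+t\ep)\,\cdot\,)$ and $\beta=\dv\ep-d\tr\ep$. The coefficient of $t^2$ in $-\int R_{\hg_t}\,dV_{\hg_t}$ is
\[
\int|\sym\curl\ep|^2-\tfrac12|\beta|^2 .
\]
\end{lem}

\begin{proof}
Regard $e=\mathrm{Id}$ and $e_t=e+t\ep$ as $TM$-valued $1$-forms. The map $e_t$ carries the Levi-Civita connection of $\hg_t$ to a $\hg$-metric connection $\nabla+\omega_t\times{}$. Here $\times$ is the cross product, and $\omega_t=t\omega+t^2\omega_2+\cdots$ is a $TM$-valued $1$-form.

The curvature of this connection is the cross product with $F_t=F_0+d^\nabla\omega_t+\frac12\omega_t\times\omega_t$, and
\[
-R_{\hg_t}\,dV_{\hg_t}=2\langle e_t\wedge F_t\rangle .
\]
Vanishing of the torsion gives $d^\nabla e=0$ and $d^\nabla\ep+\omega\times e=0$. After integration by parts, the first identity removes $\omega_2$. By the second, the coefficient of $t^2$ is
\[
\int2\langle\ep\wedge d^\nabla\omega\rangle+\langle e\wedge\omega\times\omega\rangle=-\int\langle e\wedge\omega\times\omega\rangle=\int\tr(\omega^2)-(\tr\omega)^2 .
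\]
As an identity between endomorphisms, $d^\nabla\ep+\omega\times e=0$ reads $*d^\nabla\ep=\omega^T-(\tr\omega)\,\mathrm{Id}$. The left side is trace-free because $\ep$ is symmetric, so $\tr\omega=0$. The integrand is therefore
\[
\tr\big((\curl\ep)^2\big)=|\sym\curl\ep|^2-|\operatorname{skew}\curl\ep|^2 .
\]
Finally, $\epsilon_{mij}(\curl\ep)_{ij}=\beta_m$, so the skew part has squared norm $\frac12|\beta|^2$.
\end{proof}

\section{Linear Theory on an Expander}

The results here are of a standard kind; compare \cite{Der16,BC23}. Fix a static expander as in Definition \ref{def:ac} and a number $\alpha\in(0,1)$. Let $\rho\geq1$ be a smooth invariant function that equals $r$ for large $r$. Let $\cC^k$ be the space of $\mathrm O(2)$-invariant tensors of a given type with
\[
\|T\|_{\cC^k}=\sup_{x\in X}\rho(x)^2\,\|T\|_{C^{k,\alpha}(B(x,1))}<\infty .
\]
Let $\cD^k=\{T\in\cC^{k+2}:\nabla_ZT\in\cC^k\}$, with the graph norm.

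\begin{lem}\label{lem:fred}
Let $B$ be an invariant symmetric bundle endomorphism that is bounded with all its derivatives. Suppose that its largest eigenvalue $b_+$ satisfies $\limsup_{r\to\infty}b_+\leq0$. Then
\[
\mathcal P=\Delta+\nabla_Z+B:\cD^k\to\cC^k
\]
is Fredholm of index zero.
\end{lem}

\begin{proof}
We first show that every locally $C^{k+2,\alpha}$ invariant tensor satisfies
\begin{equation}\label{eq:schauder}
\|T\|_{\cD^k}\leq C\big(\|\mathcal PT\|_{\cC^k}+\sup\rho^2|T|\big).
\end{equation}
Recall that $\Theta_\tau$ is the flow of $-Z$. The tensor $\nabla Z$ is bounded with all its derivatives. So for $|\tau|\leq1$, the metrics $\Theta_\tau^*G$ are uniformly equivalent to $G$ and have bounded derivatives. Also, $\rho\circ\Theta_\tau$ is comparable to $\rho$.

The tensors $T_\tau=\Theta_\tau^*T$ solve
\[
\partial_\tau T_\tau=\Delta_{\Theta_\tau^*G}T_\tau+B_\tau T_\tau-\Theta_\tau^*(\mathcal PT),
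\]
where $B_\tau$ is bounded with all its space derivatives. The interior parabolic Schauder estimate for space derivatives requires H\"older continuity of the data only in the space variables \cite{Bra69}. Applied on $B(x,2)\times[-1,0]$, it bounds $\|T\|_{\cC^{k+2}}$ by the right side of \eqref{eq:schauder}. The equation then bounds $\nabla_ZT$.

Next, $(\Delta+\nabla_Z)\rho^{-l}=-l\rho^{-l}+O(\rho^{-l-2})$. So there is a compactly supported smooth invariant function $\zeta\geq0$ with
\[
(\Delta+\nabla_Z+b_+-\zeta)\rho^{-l}\leq-\tfrac12\rho^{-l}\qquad\text{for }l=1,2 .
\]
Kato's inequality and the barrier $\rho^{-1}$ show that $\mathcal P-\zeta$ is injective on $\cD^k$. Given $F\in\cC^k$, solve $(\mathcal P-\zeta)T=F$ with zero boundary values on an invariant exhaustion of $X$. The barrier $\rho^{-2}$ gives $\rho^2|T|\leq2\sup\rho^2|F|$. A subsequence of these solutions converges to a global solution, which lies in $\cD^k$ by \eqref{eq:schauder}.

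Thus $\mathcal P-\zeta$ is invertible. Multiplication by $\zeta$ is a compact operator from $\cD^k$ to $\cC^k$, and the lemma follows.
\end{proof}

\end{document}
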